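# A short proof of the Conti–Zwicknagl scaling laws for low volume-fraction microstructures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Zwicknagl determined the minimal energy of the Kohn–Müller model and of the Conti–Ortiz plasticity model, up to universal constants and for all values of the parameters. We give a short, complete proof of both results. All the lower bounds follow from one proposition: a difference quotient of the displacement concentrates on a small set, so its $L^2$ norm is large, and integration over the step size produces the logarithms. The proof also shows that the sign condition on the plastic slips can be dropped.

## 1. Results and background

Throughout, $\varepsilon,\mu,L>0$ and $0<\theta\le\frac12$. The symbols $\lesssim,\gtrsim,\sim$ hide universal constants. For $\hat\varepsilon,\ell>0$ put
$$
\Phi_\ell=\min\Big\{\hat\varepsilon^{2/3}\ell^{1/3},\ \ (\hat\varepsilon\ell\mu)^{1/2}\ln^{1/2}\Big(3+\frac{\hat\varepsilon}{\mu^3\ell}\Big),\ \ (\hat\varepsilon\ell\mu)^{1/2}\ln^{1/2}\frac1\theta\Big\}.
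$$

**Martensite.** Let $\mathcal A_N$ consist of the functions $u\in W^{1,2}_{\rm loc}((-L,\infty)\times(0,1))$ such that, in the region $x<0$, $\partial_yu\in\{\theta,\theta-1\}$ a.e. and $\partial_y^2u$ is a finite measure. Let $\mathcal A_P=\{u\in\mathcal A_N: u(\cdot,0)=u(\cdot,1)\}$, and
$$
J(u)=\mu\int_0^\infty\!\!\int_0^1|\nabla u|^2+\int_{-L}^0\int_0^1|\partial_xu|^2+\varepsilon\int_{-L}^0\int_0^1|\partial_y^2u| .
$$

**Theorem A** ([CZ, Theorem 2.1]). *With $\hat\varepsilon=\varepsilon/\theta^2$,*
$$
\min_{\mathcal A_N}J\sim\theta^2\min\{\Phi_L,\ \hat\varepsilon^{1/2},\ \mu\},\qquad
\min_{\mathcal A_P}J\sim\theta^2\max\{\hat\varepsilon L,\ \Phi_L\}.
$$

**Plasticity.** Let $\Omega=(0,L)^3$, $e_\xi=(e_1+e_2)/\sqrt2$ and $e_\eta=(e_1-e_2)/\sqrt2$. Subscripts $\xi,\eta$ denote components and derivatives in these directions. Put $u_0(z)=(1-\theta)z_\xi+\theta z_\eta$. Let $\mathcal A$ consist of the pairs $(u,\beta)\in W^{1,1}_{\rm loc}(\mathbb R^3)\times L^1(\Omega;\mathbb R^3)$ with $\beta_3=0$, $\beta_\xi\beta_\eta=0$ and $\beta_\xi,\beta_\eta\ge0$ a.e. The energy is
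$$
E(u,\beta)=\int_\Omega|\nabla u-\beta|^2+\varepsilon\int_\Omega\big(|\partial_\xi\beta_\eta|+|\partial_3\beta_\eta|+|\partial_\eta\beta_\xi|+|\partial_3\beta_\xi|\big)+\mu\int_{\mathbb R^3\setminus\Omega}|\nabla(u-u_0)|^2,
$$
where the middle integral is a sum of total variations.

**Theorem B** ([CZ, Theorem 3.1], except for the last sentence). *With $\hat\varepsilon=\varepsilon/(L\theta^2)$,*
$$
\inf_{\mathcal A}E\sim L^3\theta^2\min\{\Phi_1,\ \mu,\ 1\}.
$$
*The same holds if the condition $\beta_\xi,\beta_\eta\ge0$ is omitted.*

### Previous work

The first model and the branching construction are due to Kohn and Müller [KM1, KM2]. For $\theta=\frac12$, see also Conti [C] and, for plasticity, Conti and Ortiz [CO]. Unequal volume fractions with hard austenite are treated in [Z, CDZ]. Conti and Misiats [CM] recently gave short lower-bound proofs for related problems with equal volume fractions and Dirichlet data. None of these cases involves the logarithms in $\Phi_\ell$. Fractional seminorms of sawtooth functions, which lie behind those logarithms, are studied in [GM, DPS].

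To my knowledge, the only previous proof of the full theorems is that of Conti and Zwicknagl [CZ]. For Theorem A it locates the minority intervals on a slice and shows that their total length is of order $\theta$. It then builds a test function from truncated logarithms centred on these intervals, estimates three norms of that function, and applies an $H^{1/2}$ duality lemma. A second test function handles large $\theta$, and three auxiliary parameters are chosen regime by regime. Theorem B needs a further chain of lemmas to extract suitable intervals from $\beta$. The later extension to linearized elasticity [CDMZ] also uses test functions adapted to the microstructure.

### What is new

1. One proposition about difference quotients gives all three lower bounds, for all $\theta$ at once. It needs no adapted test function, no duality lemma and no selection of intervals.
2. Upper and lower bounds are expressed through the same function of the number of interfaces. The three regimes of $\Phi_\ell$ are sorted out once, in a calculus lemma.
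3. The lower bound in Theorem B holds for slips of either sign. The proof in [CZ] uses their nonnegativity.

The upper bounds use the two-scale branching pattern of [CZ] and the passage to three dimensions from [CO]. We shorten that passage by truncating only $\beta$, which removes the interpolation layer for $u$.

### The idea

A periodic function $f$ with slopes $1$ and $1-1/\theta$ and with $n$ corners has difference quotient $D_hf=1$ outside a set of measure at most $\theta+nh$. Since $D_hf$ has mean zero, Cauchy–Schwarz gives $\|D_hf\|_2^2\gtrsim1/(\theta+nh)$ for $nh\le\frac14$. The elastic energy controls $\mu\int_{h>\mu L}\|D_hf\|_2^2\,dh$. Integrating $1/(\theta+nh)$ gives both logarithms.

### Standard tools

Besides the trace and Poincaré inequalities on a cube, we use two textbook facts.

* **Hardy's inequality:** $\int_0^\infty\big(\frac1h\int_0^h\gamma\big)^2dh\le4\int_0^\infty\gamma^2$.
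* **Slicing** [AFP, §3.11]: let $O$ be open, $g\in L^1(O)$, and $\tau$ a unit vector. Then $|\partial_\tau g|(O)$ is the integral, over all lines parallel to $\tau$, of the essential variation of $g$ on the part of the line inside $O$.

## 2. A calculus lemma

For $n>0$ define
$$
G_\ell(n)=\frac\mu n\ln\Big(1+\frac1{\theta+\mu\ell n}\Big),\qquad F_\ell(n)=\hat\varepsilon\ell n+G_\ell(n).
$$
These will be the elastic and the total energy, divided by $\theta^2$, of an optimal pattern with about $n$ interfaces on its coarsest slice. The function $G_\ell$ is decreasing.

Write $\ln(1+1/\sigma)=\int_\sigma^{1+\sigma}dt/t$. Monotonicity of the integrand and Cauchy–Schwarz give
$$
\frac1{1+\sigma}\le\ln\Big(1+\frac1\sigma\Big)\le\frac1{\sqrt{\sigma(1+\sigma)}}\qquad(\sigma>0).\tag{1}
$$
In particular,
$$
\min\Big\{\frac\mu n,\frac1{\ell n^2}\Big\}\lesssim G_\ell(n)\le\frac1{\ell n^2}.\tag{2}
$$
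We also use freely that $a\sim b$ implies $\ln(1+a)\sim\ln(1+b)$.

**Lemma 1.** $\inf_{n>0}F_\ell(n)\sim\Phi_\ell$.

*Proof.* Put $t=\mu\ell n$, $\kappa=\hat\varepsilon/(\mu^3\ell)$ and $\lambda=\min\{\ln(3+\kappa),\ln(1/\theta)\}\ge\ln2$. After division by $\mu^2\ell$, the claim is
$$
\inf_{t>0}\Big[\kappa t+\frac1t\ln\Big(1+\frac1{\theta+t}\Big)\Big]\sim\min\{\kappa^{2/3},(\kappa\lambda)^{1/2}\}.
$$
The first summand increases in $t$ and the second decreases. So it suffices to find one $t$ at which both are comparable to the right-hand side.

If $\kappa\le1$, the right-hand side is comparable to $\kappa^{2/3}$, and $t=\kappa^{-1/3}\ge1$ works.

If $\kappa>1$, then $\lambda\lesssim\kappa^{1/3}$, so the right-hand side is comparable to $(\kappa\lambda)^{1/2}$. Take $t=(\lambda/\kappa)^{1/2}$. Then $\kappa^{1/3}\lesssim1/t\lesssim\kappa^{1/2}$, and hence
$$
\ln\Big(1+\frac1{\theta+t}\Big)\sim\min\Big\{\ln\Big(1+\frac1t\Big),\ln\Big(1+\frac1\theta\Big)\Big\}\sim\lambda .
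$$
Both summands are therefore comparable to $(\kappa\lambda)^{1/2}$. ∎

## 3. The common lower bound

Let $Q$ be $(0,1)$ or $(0,1)^2$, let $K$ be the concentric open ball of radius $\frac14$, and fix $\varphi\in C_c^1(K)$ with $\int\varphi=1$. We also allow the *periodic case* $Q=K=\mathbb R/\mathbb Z$, $\varphi\equiv1$. We write $\|\cdot\|$ for the norm of $L^2(K)$.

Let $V(x,y)$ belong to $W^{1,1}((-\ell,R)\times Q)$ for every $R>0$, and let $W$ be a number with
$$
\int_{-\ell}^0\int_Q|\partial_xV|^2+\mu\int_0^\infty\!\!\int_Q|\nabla V|^2\le W.\tag{3}
$$
Let $f=V(x_*,\cdot)$ be a slice, with $-\ell<x_*<0$. For a unit vector $\tau$ and $0<h\le\frac18$ put
$$
D_hf(y)=D_h^\tau f(y)=\frac{f(y+h\tau)-f(y)}h,\qquad y\in K.
$$

The next lemma is the classical trace estimate, with its usual proof.

**Lemma 2.** *For $0<h,r\le\frac18$,*
$$
\|D_hf\|^2\lesssim W\Big(\frac\ell{h^2}+\frac1{\mu h}\Big),\tag{4}
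$$
$$
\int_r^{1/8}\|D_hf\|^2\,dh\lesssim W\Big(\frac\ell r+\frac1\mu\Big),\tag{5}
$$
$$
\Big|\int\varphi\,D_hf\Big|\lesssim\sqrt{W\ell}+\sqrt{W/\mu}.\tag{6}
$$
*In the periodic case the integral in (6) is zero.*

*Proof.* Let $g=V(0,\cdot)$ and $\gamma(t)=\|\nabla V(t,\cdot)\|_{L^2(Q)}$. By (3), $\|f-g\|_{L^2(Q)}\le\sqrt{W\ell}$ and $\int_0^\infty\gamma^2\le W/\mu$.

Integrate $\nabla V$ along the two segments from $(0,y)$ to $(h,y+h\tau)$ to $(0,y+h\tau)$. Minkowski's inequality gives $\|D_hg\|\le\frac3h\int_0^h\gamma$, first for smooth $V$ and then by density. Hence
$$
\|D_hf\|\le\frac{2\sqrt{W\ell}}h+\frac3h\int_0^h\gamma .
$$
Cauchy–Schwarz now gives (4), and Hardy's inequality gives (5).

For any constant $c$,
$$
\int\varphi\,D_hf=\int_Q\frac{\varphi(y-h\tau)-\varphi(y)}h\,(f(y)-c)\,dy.
$$
This vanishes in the periodic case. Otherwise the trace and Poincaré inequalities on $(0,1)\times Q$ give a $c$ with $\|g-c\|_{L^2(Q)}\lesssim\sqrt{W/\mu}$, and (6) follows. ∎

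**Proposition 3.** *Fix $\tau$ and $n\ge1$. Suppose that for every $h\in(0,\frac18]$ there is a measurable set $B_h\subset K$ with*
$$
|B_h|\lesssim nh+W\Big(\frac\ell{h^2}+\frac\theta{\mu h}\Big),\qquad
\int_{K\setminus B_h}|1-D_hf|\lesssim nh+\sqrt{W\ell}.\tag{H}
$$
*Then $W\gtrsim\min\{\mu,G_\ell(n)\}$. In the periodic case, $W\gtrsim G_\ell(n)$.*

*Proof.* Put
$$
\sigma=\theta+\mu\ell n,\qquad\Lambda=\ln\Big(1+\frac1\sigma\Big),\qquad s=\Big(\frac\sigma{1+\sigma}\Big)^{1/6}.
$$
Then $G_\ell(n)=\mu\Lambda/n$, and $\sigma\Lambda\le s^3\le1$ by (1).

Let $\delta\in(0,\frac1{16}]$ be a constant to be fixed below. We may assume that $W\le\delta^3G_\ell(n)$ and, in the nonperiodic case, that $W\le\delta^3\mu$. By (2), $W\ell\le\delta^3$.

Consider $h$ with $\delta s\le nh\le2\delta$. Then $h\le nh\le\frac18$, and
$$
W\Big(\frac\ell{h^2}+\frac\theta{\mu h}\Big)\le\frac{Wn}\mu\,\frac\sigma{(nh)^2}\le\frac{\delta^3\sigma\Lambda}{(nh)^2}\le\frac{(\delta s)^3}{(nh)^2}\le nh .
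$$
Thus $|B_h|\lesssim nh$. By Lemma 2, (H) and Cauchy–Schwarz on $B_h$,
$$
1=\int\varphi D_hf+\int_{K\setminus B_h}\varphi\,(1-D_hf)+\int_{B_h}\varphi\,(1-D_hf)\le C\big(\delta+\sqrt{nh}\,\|D_hf\|\big),
$$
with $C$ independent of $\delta$. Fix $\delta$ so that $C\delta\le\frac12$. We obtain
$$
\|D_hf\|^2\gtrsim\frac1{nh}\qquad\text{for }\ \frac{\delta s}n\le h\le\frac{2\delta}n .
$$
Integrate over this range and use (5):
$$
\frac1n\ln\frac2s\lesssim\frac W\mu\Big(\frac{\mu\ell n}s+1\Big).
$$
On the right, $\mu\ell n/s\le\sigma/s^6=1+\sigma$. On the left, $\ln(2/s)=\ln2+\Lambda/6\gtrsim1+\Lambda\ge(1+\sigma)\Lambda$. Hence $W\gtrsim\mu\Lambda/n=G_\ell(n)$. ∎

**Corollary 4.** *If (H) holds with $n=\max\{1,W/(\hat\varepsilon\ell)\}$, then $W\gtrsim\min\{\mu,1/\ell,\Phi_\ell\}$.*

*Proof.* By Proposition 3 we may assume $W\gtrsim G_\ell(n)$. If $n=1$, use (2). Otherwise $W=\hat\varepsilon\ell n$, so $W\gtrsim F_\ell(n)\gtrsim\Phi_\ell$. ∎

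## 4. The lower bounds in Theorem A

Let $J(u)=\theta^2W<\infty$ and $0<\ell\le L$. Then $V=u/\theta$ satisfies (3), with $Q=(0,1)$ for $\mathcal A_N$ and $Q=\mathbb R/\mathbb Z$ for $\mathcal A_P$. Put $n=\max\{1,W/(\hat\varepsilon\ell)\}$.

The jumps of $\partial_yu$ have size one. By slicing, there is therefore an $x_*\in(-\ell,0)$ for which $f'\in\{1,1-1/\theta\}$ has at most $n$ jumps in $(0,1)$, and so at most $2n$ in $Q$.

Let $B_h=\{y\in K:D_hf(y)\ne1\}$. If $y\in B_h$, then either $(y,y+h)$ contains a jump of $f'$, or $|D_hf(y)|=1/\theta-1\ge1/(2\theta)$. Therefore
$$
|B_h|\le2nh+4\theta^2\|D_hf\|^2 .
$$
With (4), this proves the first part of (H). The second part is trivial.

*Neumann case.* Apply Corollary 4 with $\ell=\min\{L,\hat\varepsilon^{-1/2}\}$. We have $1/\ell\ge\hat\varepsilon^{1/2}$. Moreover, either $\ell=L$, or
$$
\Phi_\ell\gtrsim\min\{\hat\varepsilon^{1/2},(\hat\varepsilon^{1/2}\mu)^{1/2}\}\ge\min\{\hat\varepsilon^{1/2},\mu\}.
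$$
In both cases $W\gtrsim\min\{\Phi_L,\hat\varepsilon^{1/2},\mu\}$.

*Periodic case.* Take $\ell=L$. By periodicity, $\partial_yu$ jumps on almost every slice. Hence $W\ge\hat\varepsilon L$, and so $W=\hat\varepsilon Ln$. Proposition 3 gives $W\gtrsim G_L(n)$. Thus $W\gtrsim F_L(n)\gtrsim\Phi_L$. ∎

## 5. The lower bound in Theorem B

Replacing $(u,\beta)$ by $(u(Lz)/L,\beta(Lz))$ reduces Theorem B to $L=1$, which we now assume. We make no assumption on the signs of $\beta_\xi$ and $\beta_\eta$.

Let $E(u,\beta)=\theta^2W<\infty$, and put $Q=(0,1)^2$, $\ell=1$, $n=\max\{1,W/\hat\varepsilon\}$. Since $\beta_3=0$, the function
$$
V(x,y)=\theta^{-1}(u_0-u)(y_1,y_2,-x)
$$
satisfies (3). By Fubini and slicing, we can choose $x_*$ such that $f\in W^{1,1}(Q)$ and the restrictions $v,a,b$ of $u,\beta_\xi,\beta_\eta$ to the plane $z_3=-x_*$ satisfy $ab=0$ a.e. and
$$
\int_Q\big(|\partial_\xi v-a|^2+|\partial_\eta v-b|^2\big)\le\theta^2W,\qquad|\partial_\eta a|(Q)+|\partial_\xi b|(Q)\le n.\tag{7}
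$$

Fix $h\in(0,\frac18]$. For $y\in K$ consider the rectangle
$$
R_y=\{y+se_\xi+te_\eta:\ 0<s<\theta h,\ 0<t<h\}\subset Q
$$
and the averages along two of its sides,
$$
\bar a(y)=\frac1{\theta h}\int_0^{\theta h}a(y+se_\xi)\,ds,\qquad\bar b(y)=\frac1h\int_0^hb(y+te_\eta)\,dt .
$$
We have $\partial_\xi v=1-\theta-\theta\,\partial_\xi f$ and $\partial_\eta v=\theta(1-\partial_\eta f)$. Averaging these identities along the sides and using (7) gives
$$
\big\|\bar a-(1-\theta)+\theta D^{e_\xi}_{\theta h}f\big\|\le\theta\sqrt W,\qquad
\big\|\bar b/\theta-(1-D_h^{e_\eta}f)\big\|\le\sqrt W.\tag{8}
$$

The constraint $ab=0$ enters only through the following version of the exclusion lemma of Conti and Ortiz [CO, Lemma 4.3]. The use of a width proportional to $\theta$ comes from [CZ].

**Claim.** *For a.e. $y\in K$, at least one of the following holds:*
$$
\theta h\,|\bar a(y)|\le|\partial_\eta a|(R_y),\qquad h\,|\bar b(y)|\le|\partial_\xi b|(R_y).\tag{9}
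$$

*Proof.* Use the coordinates $(s,t)$ on $R_y$. Take representatives such that $a$ is right-continuous along almost every line in direction $e_\eta$, and $b$ along almost every line in direction $e_\xi$. On these lines the pointwise and essential variations agree.

Suppose that for some $t\in(0,h)$ we have $a(s,t)=0$ for a.e. $s\in(0,\theta h)$. Then for a.e. $s$, $|a(s,0)|$ is at most the variation of $a(s,\cdot)$ on $(0,h)$. Integrating in $s$ gives the first inequality.

Otherwise, for every $t$ the function $a(\cdot,t)$ is nonzero on a set of positive measure. Since $ab=0$ a.e., for a.e. $t$ the function $b(\cdot,t)$ has a zero in $(0,\theta h)$. So $|b(0,t)|$ is at most the variation of $b(\cdot,t)$ on $(0,\theta h)$. Integrating in $t$ gives the second inequality. ∎

Let $B_h$ be the set of $y\in K$ for which the first inequality in (9) holds. For every finite positive measure $\nu$, Fubini gives $\int_K\nu(R_y)\,dy\le\theta h^2\nu(Q)$. Hence (7) and (9) imply
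$$
\int_{B_h}|\bar a|\le nh,\qquad\int_{K\setminus B_h}|\bar b/\theta|\le nh .\tag{10}
$$

The second estimates in (8) and (10) give the second part of (H), with $\tau=e_\eta$. Since $1-\theta\ge\frac12$, we have $1\le4|\bar a|+16|\bar a-(1-\theta)|^2$ pointwise. Integrate this over $B_h$, and use (10), (8), and (4) with step $\theta h$:
$$
|B_h|\lesssim nh+\theta^2W+\theta^2\|D_{\theta h}^{e_\xi}f\|^2\lesssim nh+W\Big(\frac1{h^2}+\frac\theta{\mu h}\Big).
$$
This is the first part of (H). Corollary 4 gives $W\gtrsim\min\{\mu,1,\Phi_1\}$. ∎

## 6. The upper bounds

### 6.1. One period

For $0<r\le1$ and $0\le y\le1$ let $S_r(y)=y-\min\{y/r,1\}$. Then $S_r(0)=S_r(1)=0$, $S_1\equiv0$, and
$$
\int_0^1\big(|\partial_yS_r|^2+|\partial_rS_r|^2\big)\,dy=\frac{1-r}r+\frac1{3r}\le\frac2r.\tag{11}
$$

We describe a pattern on $(-1,0)\times(0,1)$ by its minority sets $M(x)\subset(0,1)$, each of measure $\theta$, and put
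$$
w(x,y)=\theta y-|M(x)\cap(0,y)| .\tag{12}
$$
Then $\partial_yw\in\{\theta,\theta-1\}$ and $w(x,0)=w(x,1)=0$.

*Laminate.* Take $M(x)=(0,\theta)$. Then $w=\theta S_p$ with $p=\theta$.

*Branching.* Let $2\theta\le p\le1$. Stage $j\ge0$ is the interval $-3^{-j}\le x\le-3^{-j-1}$, parametrized affinely from left to right by $s\in[0,1]$. In this stage, divide $(0,p)$ into $2^j$ equal cells. In the cell with left endpoint $c$, let $M(x)$ consist of

* an interval of length $(2-s)\theta2^{-j-1}$ starting at $c$, and
* an interval of length $s\theta2^{-j-1}$ starting at the midpoint $c+p2^{-j-1}$.

Each interval stays in its half of the cell, because $p\ge2\theta$. Consecutive stages match.

In stage $j$ each slice has at most $2^{j+2}$ interfaces. Also $|\partial_xw|\le\theta(3/2)^j$, and $\partial_xw=0$ for $y>p$. Therefore
$$
\iint|\partial_y^2w|\lesssim\sum_j(2/3)^j\lesssim1,\qquad\iint|\partial_xw|^2\le\theta^2p\sum_j(3/4)^j\lesssim\theta^2p .\tag{13}
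$$
The nondecreasing functions $|M(x)\cap(0,y)|$ and $\theta\min\{y/p,1\}$ agree at the cell endpoints and for $y\ge p$. So they differ by at most $\theta2^{-j}$, and again $w(0,\cdot)=\theta S_p$.

### 6.2. $N$ periods

Let $N\ge1$ be an integer. Extend $w$ and $S_r$ periodically in $y$, and define
$$
U(x,y)=\begin{cases}N^{-1}\,w(x/L,Ny),&-L<x<0,\\ \theta N^{-1}S_{\min\{1,\,p+Nx\}}(Ny),&x\ge0.\end{cases}
$$
Then $U\in\mathcal A_P$, and $U$ vanishes for $y\in\{0,1\}$ and for $x\ge1$. By (11) and (13),
$$
\theta^{-2}J(U)\lesssim\hat\varepsilon LN+\frac p{LN^2}+\frac\mu N\ln\frac1p,\tag{14}
$$
where the middle term is absent for the laminate.

Put $t=\mu LN$. If $t\le2\theta$, use the laminate. Then $\ln\frac1p\lesssim\ln(1+\frac1{\theta+t})$. If $t>2\theta$, use branching with $p=\min\{1,t\}$. Then
$$
\frac p{LN^2}+\frac\mu N\ln\frac1p=\frac\mu N\Big(\frac pt+\ln\frac1p\Big)\sim\frac\mu N\ln\Big(1+\frac1t\Big)\sim G_L(N).\tag{15}
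$$
In both cases,
$$
J(U)\lesssim\theta^2F_L(N).\tag{16}
$$

### 6.3. Theorem A

*Periodic case.* For every $n>0$ we have $F_L(\lceil n\rceil)\le\hat\varepsilon L+F_L(n)$. So (16) and Lemma 1 give $\inf_{\mathcal A_P}J\lesssim\theta^2(\hat\varepsilon L+\Phi_L)$.

*Neumann case.* There are two more competitors.

* The function $\theta y\min\{1,(1-x)_+\}$ has energy $\lesssim\mu\theta^2$.
* The second is a truncated branching pattern, as in [Z]. Take $p=1$ and extend (12) to $x\le-1$ by setting $M(x)=(0,\theta(2+x)_+)$. Let $u=w(x/\ell,y)$ for $x<0$ and $u=0$ for $x\ge0$. The region $x<-2\ell$ carries no energy, so $J(u)\lesssim\theta^2(\hat\varepsilon\ell+1/\ell)$ for every $L$. The choice $\ell=\hat\varepsilon^{-1/2}$ gives $J(u)\lesssim\theta^2\hat\varepsilon^{1/2}$.

By Lemma 1, it remains to show that $\inf_{\mathcal A_N}J\lesssim\theta^2F_L(n)$ for every $n>0$. For $n\ge1$, use (16) and $F_L(\lceil n\rceil)\le2F_L(n)$. For $n<1$, the two competitors suffice, since (2) gives
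$$
F_L(n)\gtrsim\min\Big\{\frac\mu n,\ \hat\varepsilon Ln+\frac1{Ln^2}\Big\}\ge\min\{\mu,\hat\varepsilon^{1/2}\}.
$$

*Attainment.* This is the direct method. After subtracting constants and passing to a subsequence, a minimizing sequence $u_j$ converges weakly in $H^1$ and strongly in $L^2$ on bounded rectangles. On $(-L,0)\times(0,1-h)$, the derivative $\partial_yu_j$ differs from the vertical difference quotient of step $h$ by at most $hJ(u_j)/\varepsilon$ in $L^1$. So the bounded functions $\partial_yu_j$ converge in $L^1((-L,0)\times(0,1))$. The constraints pass to the limit, and $J$ is lower semicontinuous. Theorem A is proved. ∎

### 6.4. Theorem B

Again let $L=1$. First take $\beta=(1-\theta)e_\xi$. With $u=u_0$ we get $E=\theta^2$. With $u=u_0-\theta z_\eta\zeta$, where $\zeta\in C_c^1(\mathbb R^3)$ is fixed and equals $1$ on $\Omega$, we get $E\lesssim\mu\theta^2$.

By (2), $F_1(n)\gtrsim\min\{\mu,1\}$ for $n<1$. As in §6.3, it therefore suffices to prove $\inf_{\mathcal A}E\lesssim\theta^2F_1(N)$ for all integers $N\ge1$.

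Let $U$ be as in (16), and let $\chi=\theta-\partial_yU\in\{0,1\}$ on $(-1,0)\times(0,1)$. We construct the indicator $\tilde\chi$ of a finite union of polygons, with
$$
\operatorname{Per}\{\tilde\chi=1\}\lesssim N,\qquad\iint|\chi-\tilde\chi|^2\lesssim\theta^2G_1(N).\tag{17}
$$
For the laminate, take $\tilde\chi=\chi$. For branching, let $k=\lceil N/\theta\rceil$, keep $\chi$ in the stages $j<k$, and set $\tilde\chi=0$ for $x>-3^{-k}$. Stage $j$ consists of $2^{j+1}N$ triangles and trapezoids, each of width at most $3^{-j}$ and height at most $\theta2^{-j}/N$. Hence
$$
\operatorname{Per}\{\tilde\chi=1\}\lesssim\sum_{j<k}\big(N(2/3)^j+\theta\big)\lesssim N,\qquad
\iint|\chi-\tilde\chi|^2=\theta3^{-k}\le\frac\theta{k^2}\le\frac{\theta^2p}{N^2}.
$$
By (15), this proves (17).

Let $d(z)=\max\{|z_1-\frac12|,|z_3-\frac12|\}-\frac12$, so that $\Omega=\{d<0,\ 0<z_2<1\}$. Define
$$
u(z)=u_0(z)+\sqrt2\,U(d(z),z_2)\,\mathbf 1_{\{0<z_2<1\}},\qquad
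\beta(z)=e_\xi-\sqrt2\,\tilde\chi(d(z),z_2)\,e_2 .
$$
The pair is admissible, because $U$ vanishes for $y\in\{0,1\}$ and $\beta\in\{e_\xi,e_\eta\}$. Since $\nabla u_0=e_\xi-\sqrt2\,\theta e_2$, in $\Omega$ we have
$$
\nabla u-\beta=\sqrt2\,\big(\partial_xU\,\nabla d+(\tilde\chi-\chi)e_2\big).
$$
Now $|\nabla d|=1$ a.e., and for $d\le1$ the level curves of $d$ in the $(z_1,z_3)$-plane are squares of perimeter at most $12$. So each volume integral is at most a constant times the corresponding planar integral. Likewise, the area of the jump set of $\beta$ in $\Omega$ is at most $4\operatorname{Per}\{\tilde\chi=1\}$. By (16) and (17),
$$
E(u,\beta)\lesssim J(U)+\iint|\chi-\tilde\chi|^2+\varepsilon\operatorname{Per}\{\tilde\chi=1\}\lesssim\theta^2F_1(N).
$$
All our competitors have nonnegative slips, and §5 did not use the sign condition. This proves both statements of Theorem B. ∎
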